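\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cX}{\mathcal X}
\newcommand{\fR}{\mathfrak R}\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Log}{Log}\DeclareMathOperator{\QI}{QI}
\DeclareMathOperator{\Rot}{Rot}\DeclareMathOperator{\sign}{sign}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\Int}{Int}\DeclareMathOperator{\dep}{depth}
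\DeclareMathOperator{\Rea}{Re}\DeclareMathOperator{\Ima}{Im}

\begin{document}
\title{The range of invariance of refined real counts relative to the toric boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Itenberg and Shustin defined refined counts of real curves of genus one and two tangent to the boundary of a toric surface. We determine exactly the surfaces and quadrants for which the elliptic count is invariant in every degree, and give a formula for it. We show that the count of plane curves of genus two is not invariant in any degree $2d\ge4$. After a symmetrization, the counts of genus at most three are constant outside a set of density zero, and this yields invariants of all toric surfaces.
\end{abstract}

\medskip
{\bf MSC-2020 classification:} Primary 14N10, Secondary 14P05, 14T90

\section{Introduction}

G.~Mikhalkin \cite{Mi} attached a half-integer, the {\it quantum index}, to each half of a separating real curve that meets the boundary of a toric surface at real points. He proved that a signed count of rational curves of given quantum index through fixed boundary points does not depend on these points, and related it to the Block--G\"ottsche invariants \cite{BG}.

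I.~Itenberg and E.~Shustin \cite{IS1} carried the construction over to positive genus $g$. Following an idea of \cite{Sh}, they fix tangencies of even order on the boundary of the positive quadrant, and $g$ further points in distinct non-positive quadrants. Their main theorems assert invariance in two cases. The first is $g=1$, when there are at least four tangency points and the chosen quadrant shares at most one side with the positive one (their condition (AQC)). The second is $g=2$, when the surface is the plane. They compute the elliptic invariants tropically in \cite{IS2}, and prove in \cite{IS3} that their two rules of signs agree curve by curve. In arbitrary genus, the invariance of an unrefined count near the tropical limit is established in \cite{SS}.

The goal of this paper is to find out how far the invariance extends. There are three results.
\begin{itemize}
\item In genus one, the count is invariant in all degrees if and only if the sides shared by the two quadrants are parallel (Corollary \ref{cor}). This covers every quadrant of every toric del Pezzo surface. It also covers the case of three tangency points, conjectured in \cite[Remark 3.7]{IS1}. Theorem \ref{t-crit} is a criterion for individual degrees, and Theorem \ref{t-formula} computes the count, including its dependence on the interior point.
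\item In genus two, \cite[Theorem 3.8]{IS1} does not hold as stated. We compute the number of plane curves of maximal quantum index, and it depends on the interior points in every degree $2d\ge4$ (Theorem \ref{t-plane}). Remark \ref{r-quartic} gives an elementary check for quartics.
\item Sum the count over all permutations of the absolute values of the interior points. For every toric surface, every $g\le3$ and every choice of distinct quadrants, the sum has one and the same value outside a set of configurations of density zero (Theorem \ref{t-sym}). This gives refined invariants in genus two, and also in genus three, where the original construction breaks down \cite[Remark 3.1]{IS1}. In genus one and three the exceptional set cannot be removed in general.
\end{itemize}

The proof of invariance has three steps:
\begin{itemize}
\item[(1)] the count is identified with the degree of a map between oriented manifolds;
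\item[(2)] the walls where it can jump are shown to come from a cycle escaping to the toric boundary or from an oval shrinking to a point;
\item[(3)] on such a wall the ovals become linearly dependent, and the jumps cancel after symmetrization, except inside certain amoebas.
\end{itemize}
Several ingredients come from earlier work. The sign, and the cancellation at reducible curves, are those of \cite{Mi}. For the description of the sign as a Jacobian in genus zero, compare \cite{Bl}. Counting the zeros of a real differential on the ovals is an argument of \cite{KO,Sh}. The degenerations of Section \ref{s-chambers} appear, in other terms, in \cite{IS1}.

Section \ref{s-prep} fixes notation and collects facts on tropical limits. The results are stated in Section \ref{s-results} and proved in Sections \ref{s-inv}, \ref{s-ell} and \ref{s-plane}.

\section{Preparation}\label{s-prep}

\subsection{Degrees, constraints and oriented curves}

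Write $\omega$ for the determinant on $\R^2$, and $\check a$ for the vector $a$ rotated by $\pi/2$. An {\it even degree} is a sequence $\Delta=(a_1,\dots,a_m)$ of non-zero vectors of $2\Z^2$ that span $\R^2$ and sum to zero. Let $u_i$ be the primitive vector directed as $a_i$. The vectors $\check a_i$ form the counter-clockwise boundary of a convex polygon $P=P_\Delta$, which we place so that its vertices lie in $2\Z^2$. It has area $\cA(\Delta)$ and $\cI(\Delta)$ interior lattice points, and it defines a real toric surface $\Tor(P)$.

A quadrant of $(\R^\times)^2$ has {\it class} $\epsilon\in(\Z/2)^2$ if the coordinates have signs $(-1)^\epsilon$ on it. The map $\Log(x,y)=(\log|x|,\log|y|)$ identifies each quadrant with $\R^2$. Let $Q_0$ be the positive quadrant. Fix $0\le g\le3$ and distinct non-positive quadrants $Q_1,\dots,Q_g$, of classes $\epsilon_1,\dots,\epsilon_g$.

For each $i$ choose a point $w_i$ on the positive half of the toric divisor corresponding to $a_i$. It is adjacent to the quadrants of classes $0$ and $u_i$. It is determined by its {\it moment} $\mu_i$, the value of $\omega(a_i,\Log)$ at $w_i$. We impose the Menelaus relation $\sum\mu_i=0$, which the branches at infinity of every curve satisfy. Choose also an {\it interior point} in each $Q_j$, $j\ge1$, and denote its image under $\Log$ by $z_j$. The pair $(\mu,z)$ is a {\it configuration}.

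The words ``generic'' and ``semialgebraic'' refer to the coordinates of the points, not to their logarithms. Finitely many rational linear relations between moments occur below. A generic $\mu$ satisfies none of them, apart from multiples of the Menelaus relation.

An {\it oriented curve} $\xi$ consists of the following data:
\begin{itemize}
\item a smooth real curve $\widehat C$ of genus $g$ with $g+1$ ovals $O_0,\dots,O_g$, and one of its halves $S$;
\item distinct real points $p_1,\dots,p_m\in\widehat C$;
\item a real map $\Phi:\widehat C\to\Tor(P)$ with $\Phi(O_j)\subset\overline Q_j$. It meets the toric boundary only at the $p_i$, sends $p_i$ to a point $w_i$ as above, and has the form $t^{-a_i}\cdot(\text{unit})$ in a local coordinate $t$ at $p_i$.
\end{itemize}
The ovals are oriented as $\partial S$. Put $\gamma=\Log\Phi$ and $\phi=(\alpha,\beta)=d\log\Phi$. The quantum index is $\QI(\xi)=\pi^{-2}\int_S\gamma^*\omega$. It lies in $\frac12\Z$, and $|\QI(\xi)|\le\cA(\Delta)$ \cite{Mi}.

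Finitely many curves pass through a generic configuration. They are birational immersions, and their images are smooth at the points of the configuration \cite[Lemma 2.4]{IS1}.

\subsection{Signs}

Regard $\alpha$ and $\beta$ as sections of $K_{\widehat C}(\sum p_i)$, a bundle of degree $N=2g-2+m$. If they have no common zero, put
$$\sigma(\xi)=(-1)^{n},\qquad n=\text{the number of zeros of $\alpha+\sqrt{-1}\,\beta$ in $S$}.$$
By the argument principle, $n=(N+\Rot)/2$, where $\Rot$ is the degree of $\beta/\alpha:\partial S\to\R P^1$. Passing to the other half multiplies $\sigma$ by $(-1)^m$ and $\QI$ by $-1$. The {\it refined count} is
$$\fR_g(\mu,z)=\sum_\xi\sigma(\xi)\,q^{\QI(\xi)},$$
summed over the oriented curves through a generic configuration $(\mu,z)$.

One of the two signs of \cite{IS1} is $\widetilde W_g(\xi)=(-1)^{e+m_-}$. Here $e$ is the number of elliptic nodes, and $m_-$ is the number of points $w_i$ at which the curve runs against the orientation of $\partial Q_0$.

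\begin{lemma}
We have $\widetilde W_g(\xi)=(-1)^{\cI(\Delta)-g}\sigma(\xi)$.
\end{lemma}

\begin{proof}
Let $h$ be the number of hyperbolic nodes, so that $e+h\equiv\cI(\Delta)-g\pmod 2$. Push the ovals off the toric boundary. In logarithmic coordinates this inserts a turn by $\pm\pi$ at each $p_i$, and $m_-$ of these turns are negative. The Whitney indices of the ovals therefore sum to $(\Rot+m)/2-m_-$. By Whitney's formula this sum has the parity of $g+1+h$. Hence $\sigma(\xi)=(-1)^{h+m_-}$.
\end{proof}

The other sign $W_g$ differs from $\widetilde W_g$ by a factor that depends only on $\Delta$, $g$ and $\QI$ \cite[Theorem 2.1]{IS3}. Thus, for $g\le2$, the numbers $W_g^\kappa$ and $\widetilde W_g^\kappa$ of Itenberg and Shustin are, up to fixed signs, the coefficients of $q^\kappa$ in $\fR_g$. As in \cite{IS3}, an oval in $Q_0$ is part of the definition of a counted curve.

\subsection{Tropical limits}\label{s-trop}

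Consider an algebraic family $\Phi_s$, $s\to0$, of curves whose moments converge. We allow extra marked points whose images converge in the torus. Let $G$ be the dual graph of the stable limit of the marked curves, with legs for the marked points. The family defines a parameterized tropical curve $h:G\to\R^2$ (see \cite{Ty}). On the component $C_v$, of genus $g_v$, the maps $s^{h(v)}\Phi_s$ converge to a map $\Phi_v$. Its orders at the special points are minus the outgoing slopes at $v$.

On the thin annulus around a node, $\phi$ differs from a constant multiple of $dt/t$ by terms that decay exponentially away from the two boundary circles. Hence the integral defining $\QI$ converges to the sum of the same integrals over the components.

Subdivide $G$ so that edges and legs of non-zero slope meet $h^{-1}(0)$ only at vertices. Call $v$ {\it essential} if $h(v)=0$ and $\Phi_v$ is not constant. The images of the essential components form the {\it limit curve} in $(\C^\times)^2$.

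On an oriented edge of slope $e$, the number $\omega(h,e)$ is constant. By the balancing condition these numbers form a {\it flow} on $G$. The flow vanishes on the legs, because the moments are bounded. A connected component of $G\setminus h^{-1}(0)$ is {\it radial} if the flow vanishes on it, and {\it escaping} otherwise. Let $E_v$ be the number of edges leading from $v$ into escaping components, and write $n_+=\max(n,0)$.

\begin{lemma}\label{l-trop}
{\rm(1)} A radial component contains a leg. All its legs, and all branches of essential components adjacent to it, tend to the same point of the toric boundary.

{\rm(2)} If there is an escaping component, then $\sum_{v\ \mathrm{essential}}\bigl(g_v+(E_v-1)_+\bigr)\le g-1$.
\end{lemma}

\begin{proof}
(1) All slopes are parallel to $h\ne0$, so the component is mapped into a ray $\R_{>0}u$. By balancing it is unbounded. The primitive monomial orthogonal to $u$ is not affected by the rescalings, and it has no zeros or poles on the corresponding curves $C_v$. So it takes one value on all of them and on the adjacent branches.

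(2) The flow vanishes on the edges adjacent to $h^{-1}(0)$. Hence each escaping component contains a cycle. Take the subgraph formed by the escaping components and the essential vertices adjacent to them. Its Euler characteristic is at most $-\sum(E_v-1)_+$. Therefore $b_1(G)\ge1+\sum(E_v-1)_+$.
\end{proof}

\subsection{Dependent configurations}

In this subsection we allow complex configurations with any number $k$ of interior points. Let $Y\subset(\C^\times)^2$ be an irreducible curve whose Newton polygon lies in a translate of $P$. Let $E$ be the number of its branches at infinity that do not tend to one of the $w_i$. The {\it freedom} of $Y$ is its geometric genus plus $(E-1)_+$.

A configuration is {\it dependent} if some such $Y$ contains more interior points than its freedom. Denote by $\cD$ the Zariski closure of the set of dependent configurations. Call $\Theta=(\theta_1,\dots,\theta_k)\in(\R^2)^k$ {\it irrational} if its $2k$ coordinates are linearly independent over $\Q$.

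\begin{lemma}\label{l-dep}
Let $\Theta$ be irrational and $K$ compact. For all large $R$, no configuration with $(\mu,z-R\Theta)\in K$ lies in $\cD$. In particular, for fixed boundary points, the curves of freedom $k-1$ form a family of dimension at most $k-1$.
\end{lemma}

\begin{proof}
Suppose that $(0,\Theta)$ lies in the tropicalization of $\cD$. By \cite[Theorem 3.2.3]{MS}, it is the tropicalization of a dependent configuration over a valued extension of $\C$. Tropicalize the normalization of the corresponding curve $Y$. Its flow vanishes on all legs but $E$. The flows with this property form a rational vector space whose dimension is at most the freedom of $Y$.

If the $j$-th point lies on $Y$, then $\theta_j$ lies on an edge or leg of slope $e_j\ne0$, where the flow equals $\omega(\theta_j,e_j)$. These numbers must then be linearly dependent over $\Q$, which is impossible.

So some Laurent polynomial vanishing on $\cD$ has a single monomial of top weight with respect to $(0,\Theta)$. This monomial dominates the others for large $R$. The last claim follows because a family of dimension $k$ has a member through $k$ generic points.
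\end{proof}

For $k=g$, the connected components of the complement of $\cD$ in the space of real configurations are called {\it chambers}.

\section{Refined counts in genus $1$, $2$, and $3$}\label{s-results}

\subsection{Symmetrized invariants}

Define the {\it symmetrized count} as the sum over all permutations $\pi$ of $\{1,\dots,g\}$,
$$\fS_g(\mu,z)=\sum_\pi\fR_g(\mu,z_{\pi(1)},\dots,z_{\pi(g)}).$$
Thus the absolute values of the interior points are fixed, and they are distributed among the quadrants $Q_1,\dots,Q_g$ in all possible ways.

\begin{theorem}\label{t-sym}
Let $\Delta$ be any even degree, $g\le3$, and $Q_1,\dots,Q_g$ any distinct non-positive quadrants.

{\rm(1)} The count $\fR_g$ has the same value at all generic configurations of a chamber.

{\rm(2)} There is a Laurent polynomial $\fS_g(\Delta;Q_1,\dots,Q_g)$ such that, for every generic $\mu$, the equality
$$\fS_g(\mu,z)=\fS_g(\Delta;Q_1,\dots,Q_g)$$
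holds in the following cases:
\begin{itemize}
\item[\rm(a)] for all generic $z$ within a given distance of $R\Theta$, if $\Theta$ is irrational and $R$ is large enough;
\item[\rm(b)] on every product of $g$ squares of side $\rho$, outside a subset of relative measure at most $C\rho^{-2}$, where $C$ does not depend on the squares.
\end{itemize}
\end{theorem}

For $g=0$ there is a single chamber, and we recover the rational invariants of \cite{Mi,IS1}. We denote them by $\fR_0(\Delta)$.

\subsection{Refined elliptic invariants}

Let $g=1$, and write $Q=Q_1$ and $\epsilon=\epsilon_1$. Call $a_i$ {\it shared} if $u_i\equiv\epsilon\pmod2$, that is, if $w_i$ lies on a common side of $Q_0$ and $Q$. A set of indices is shared if all its vectors are. A lattice point $c$ is {\it of type $Q$} if $c\equiv\check\epsilon\pmod 2$.

For $I\subset\{1,\dots,m\}$ put $a_I=\sum_{i\in I}a_i$ and $\mu_I=\sum_{i\in I}\mu_i$. Suppose that $a_I\ne0$ and that the vectors $a_i$, $i\in I$, are not all parallel. Together with $-a_I$ they form an even degree $\Delta_I$. We say that $I$ {\it fits} if $c+P_{\Delta_I}\subset\Int P$ for some $c$ of type $Q$. For a pair $I=\{i,j\}$, the polygon $P_{\Delta_I}$ is a triangle.

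\begin{theorem}\label{t-crit}
{\rm(1)} If some pair of non-parallel shared vectors fits, then $\fR_1(\mu,z)$ depends on $z$.

{\rm(2)} If no such pair fits and at least two vectors of $\Delta$ are not shared, then $\fR_1$ has the same value at all generic configurations.
\end{theorem}

\begin{corollary}\label{cor}
Fix a toric surface and a non-positive quadrant $Q$. The numbers $W_1^\kappa$ and $\widetilde W_1^\kappa$ are invariant for all even degrees on this surface and all $\kappa$ if and only if the sides shared by $Q$ and $Q_0$ are parallel. This condition follows from {\rm(AQC)}, and it holds for all three quadrants of every smooth toric del Pezzo surface.
\end{corollary}

The count is expressed through closed analogues of the broken lines of \cite{Gr}.

\begin{definition}
A {\it necklace} $\cN$ is a cyclic sequence of points $V_1,\dots,V_r\in\R^2$ and integer vectors $e_1,\dots,e_r\equiv\epsilon\pmod2$, together with a partition of $\{1,\dots,m\}$ into {\it blocks}. Each block is attached to one vertex, and each vertex carries at least one block. We require:
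\begin{itemize}
\item $V_{\nu+1}-V_\nu\in\R_{>0}e_\nu$ and $\omega(V_\nu,e_\nu)=1$;
\item the vectors $a_I$ of the blocks at $V_\nu$ are non-zero multiples of $V_\nu$, with sum $e_{\nu-1}-e_\nu$;
\item if $|I|>1$, this multiple is negative and the vectors $a_i$, $i\in I$, are not all parallel.
\end{itemize}
Let $n(\cN)\ge1$ be the winding number of the polygon $V_1\dots V_r$ about the origin. For a block $I$ at $V_\nu$, put $d_I=\frac12\omega(a_I,e_\nu)$.
\end{definition}

A necklace defines a tropical curve of degree $\Delta$. A singleton gives a ray from its vertex. A larger block gives an edge from its vertex to the origin, followed by rays from the origin. The slopes of this curve are bounded in terms of $P$, so there are finitely many necklaces.

Write $[d]=\sign(d)\,q^d$. Put $\rho_I=1$ if $|I|=1$, and $\rho_I=\fR_0(\Delta_I)$ otherwise. Set
$$\wt(I)=\begin{cases}([d_I]+[-d_I])\,\rho_I&\text{if $I$ is shared},\\ [d_I]\,\rho_I&\text{otherwise},\end{cases}
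\qquad H=\sum_\cN n(\cN)\prod_I\wt(I).$$
For a shared set $I$ with $|I|>1$ that occurs as a block, set
$$H_I=\sum_{\cN\ni I}[-d_I]\prod_{J\ne I}\wt(J),\qquad
\iota_I(z)=\sum_\eta\sigma(\eta)\,q^{\QI(\eta)}\ind(\eta,z).$$
The last sum is over the oriented rational curves $\eta$ of degree $\Delta_I$ with moments $\mu_i$, $i\in I$. Here $\ind(\eta,z)$ is the winding number of the oval about $z$, the oval being viewed as a loop in the closed quadrant.

\begin{theorem}\label{t-formula}
If at least two vectors of $\Delta$ are not shared, then
$$\fR_1(\mu,z)=B(q)+(-1)^mB(q^{-1}),\qquad\text{where}\quad B=H-\sum_I\iota_I(z)H_I .$$
Under the hypotheses of Theorem {\rm\ref{t-crit}(2)}, one has $B=H$.
\end{theorem}

\begin{example}
If $m=3$, necklaces correspond to the interior points $c$ of type $Q$, and $d_i$ is the area of the triangle with apex $c$ over the $i$-th side. For plane quartics with six simple tangencies there is one necklace, with $d_i=1,1,1,1,2,2$, the last two vectors being shared. Hence $\fR_1=(q^4+q^{-4})(q^2-q^{-2})^2$.
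\end{example}

\subsection{Plane curves of genus two and three}

\begin{theorem}\label{t-plane}
Let $\Delta$ be any even degree of plane curves of degree $2d\ge4$, and let $\mu$ be generic. Let $Q_1,Q_2,Q_3$ be the quadrants $(-,+)$, $(+,-)$, $(-,-)$.

{\rm(1)} The coefficient of $q^{2d^2}$ in $\fR_2(\mu,z)$ is the number of pairs $(c_1,c_2)$ of interior lattice points of $P$, of types $Q_1$ and $Q_2$, such that
$$\langle c_1-c_2,\ z_1-z_2\rangle>0 .$$
This number is not constant in $z$. The same coefficient in $\fS_2(\mu,z)$ equals $\binom d2^2$.

{\rm(2)} The coefficients of $q^{2d^2}$ in $\fR_3(\mu,z)$ and in $\fS_3(\mu,z)$ vanish when $z_1,z_2,z_3$ are close enough to each other. They are positive on a non-empty open set.
\end{theorem}

\begin{remark}\label{r-quartic}
For quartics the dependence can be seen by hand. A quartic with six given tangencies has equation $f^2+xy\,\ell=0$, where $f$ is the conic through the six points and $\ell$ is affine linear. If it passes through $(-1,R)$ and $(R,-1)$, where $f\ne0$, then $\ell>0$ on the segment between these points. If all tangencies are from the side of $Q_0$, then $\ell\le0$ on the ray from a tangency point on the $x$-axis towards a tangency point at infinity. For large $R$ the ray meets the segment. So no Harnack quartic passes through these two points, although Harnack quartics of genus two with ovals in $Q_1$ and $Q_2$ exist.

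On the wall, the quartic degenerates into the three axes and a line of negative slope through the origin. The proof of \cite[Lemma 6.2(1i)]{IS1} excludes a residual curve of odd degree because it would have to enter $Q_3$. This line does not enter $Q_3$.
\end{remark}

\begin{remark}
Two questions are left open. Theorem \ref{t-crit} does not decide the degrees in which no pair fits and at most one vector is not shared. We also do not decide whether the exceptional set in Theorem \ref{t-sym}(2) is needed for $g=2$.
\end{remark}

\section{Invariance in genus at most three: proof of Theorem \ref{t-sym}}\label{s-inv}

\subsection{The space of curves and its orientation}

Let $\cM$ be the moduli space of planar bordered Riemann surfaces $S$, with boundary circles $O_0,\dots,O_g$ and with distinct marked points $p_1,\dots,p_m\in\partial S$ and $o_j\in O_j$, $j\ge1$. By Koebe's theorem, it is the quotient by $PSL_2(\R)$ of a space of marked round discs with $g$ round holes. It is a manifold of dimension $4g-3+m$. Orient it by the centers and radii of the holes, followed by the boundary orientation at each marked point.

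A real section of $K_{\widehat C}(\sum p_i)$ on the double $\widehat C$ of $S$ is determined by its residues and its {\it fluxes}. These are the imaginary parts of its integrals along arcs from $O_0$ to the $O_j$, and they can be prescribed arbitrarily. A {\it phase} is a pair $\phi$ of such sections with residues $-a_i$ and with fluxes congruent to $\pi\epsilon_j$ modulo $2\pi$.

Phases form a covering of $\cM$. Keep the part on which each $p_i$ lies on $O_0$ or on an $O_j$ with $\epsilon_j\equiv u_i$. Add the constant of integration of $\gamma=\Rea\int\phi$, which can be recorded by the moments of two non-parallel vectors. This gives an oriented manifold $\cX$ of dimension $4g-1+m$. Put $\Pi_j=\Rea\oint_{O_j}\phi$ and
$$F=\bigl(\Pi_1,\dots,\Pi_g;\ \mu_1,\dots,\mu_{m-1};\ \gamma(o_1),\dots,\gamma(o_g)\bigr)\in\R^{4g-1+m}.$$
The map $\exp\int\phi$ is single-valued exactly when $\Pi=0$. So the oriented curves through $(\mu,z)$ are the solutions of $F=(0;\mu;z)$.

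Off $\{\Pi=0\}$, the components of $F$ other than $\Pi$ are defined up to linear combinations of the components of $\Pi$. Likewise, $\sum\mu_i$ is such a combination, by Riemann's bilinear relations. The ambiguity affects neither the solutions nor their local degrees. We use one branch in local computations, and glue the branches by a partition of unity when a global map is needed.

\begin{lemma}\label{l-jac}
If the two components of $\phi$ have no common zero, then $dF$ is invertible. The sign of its determinant is $\sigma$, up to a factor that depends only on $g$ and $m$.
\end{lemma}

\begin{proof}
We prove this for every pair $(\alpha,\beta)$ of real sections without common zeros and every distribution of the $p_i$. We also allow $m=2$ if $g\ge1$. Keeping the residues and fluxes constant defines a germ $F$, with Jacobian $J$.

{\it Step 1.} The action of $SL_2(\R)$ on pairs changes neither $J$ nor $\sigma$. So we may assume that $\alpha$ has simple zeros $y_1,\dots,y_N$, distinct from the marked points. Put $X=\int\alpha$ and $Y=\int\beta$. Split $F=(F_X,F_Y)$, where $F_X$ consists of the first coordinates of the $\Pi_j$ and of the $\gamma(o_j)$.

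The differential $dF_X$ is onto. Indeed, one can move $o_j$, and one can cut $S$ along an arc from $O_0$ to $O_j$ and reglue with a real shift of $X$. So $\ker dF_X$ has dimension $N+1$.

Near $y_k$ write $X=X_k+t^2$ and $Y=Y_k+\beta_kt+\cdots$, where $\beta_k\ne0$. Reglue small discs around the $y_k$ so that the critical values $X_k$ move with conjugation-invariant velocities $s_k$, while $X$ is unchanged outside the discs. Add a translation of $Y$. These $N+1$ real parameters give vectors of $\ker dF_X$.

The variation $\dot Y$ at fixed $X$ is a real abelian integral with zero fluxes. Its only singularities are the poles $-s_k\beta_k/(2t)$ at the $y_k$. Up to non-zero factors depending on $\alpha$, the differential $dF_Y$ records the real periods of $\dot Y$ and its values at $p_1,\dots,p_{m-1}$ and at the $o_j$.

Suppose that all of these vanish. Then $\dot Y\alpha$ is a real differential with at most one simple pole, so it is holomorphic. It vanishes at each $o_j$, and it has an even number of zeros on each oval. This gives $2g>2g-2$ zeros, so $\dot Y=0$. Hence our parameters are coordinates on $\ker dF_X$, and $dF$ is invertible. Since $\beta$ enters only through the products $s_k\beta_k$, we get
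$$\sign J=c(\alpha)\prod_{y_k\ \text{real}}\sign\beta_k,$$
with $c(\alpha)$ independent of $\beta$.

{\it Step 2.} Computing $\Rot$ at the real poles of $\beta/\alpha$ gives $\Rot=\sum\pm\sign\beta_k$, with signs that depend only on $\alpha$. Thus $\sigma\cdot\sign J$ does not depend on $\beta$. By symmetry it does not depend on $\alpha$. It is therefore a locally constant function on $\cM$.

{\it Step 3.} It remains to show that this function does not change when one point $p_i$ is moved to another place on $\partial S$. If $g=0$ and $m=3$, reversing the cyclic order changes both the orientation and $\sigma$.

In the other cases we may take $i<m$, by the remark on $\sum\mu_i$ above. Let $\phi=\phi_0+\varepsilon\phi_1$ with small $\varepsilon>0$. Here $\phi_0$ is a pair without common zeros for the other $m-1$ points, with primitive $\gamma_0$ and Jacobian $J_0$, and $\phi_1$ has residue $-a$ at $p_i$. Then $\mu_i=\varepsilon\,\omega(a,\gamma_0(p_i))+O(\varepsilon^2)$, and the other components of $F$ do not depend on $p_i$ at $\varepsilon=0$. Hence
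$$J=\pm\varepsilon\,\omega(a,\gamma_0'(p_i))\,J_0+O(\varepsilon^2),$$
with a sign independent of the place of $p_i$. Identify $\R^2$ with $\C$. The section $\alpha+\sqrt{-1}\,\beta$ acquires one new zero, at $t\approx\varepsilon a/\gamma_0'(p_i)$. It lies in $S$ exactly when $\omega(a,\gamma_0'(p_i))<0$. So $\sigma$ and $\sign J$ acquire the same factor.
\end{proof}

\subsection{Invariance inside chambers}\label{s-chambers}

We enlarge $\cX$ to a space $\overline\cX$ by adding three kinds of degenerate objects. In each case a phase is normalized by its periods over $g$ disjoint cycles that do not cross the vanishing cycles. So it extends continuously as a section of the dualizing sheaf with poles at the $p_i$ \cite[Chapter III]{Fay}.

\smallskip
{\it Collisions.} Allow one pair of points $p_i,p_j$ with $\omega(a_i,a_j)=0$ to coincide. (If $g=0$ and $\Delta=(a,-a,b,-b)$, allow this for the first pair only.) The function $\omega(a_i,\gamma)$ is regular at both points. Hence $F$ extends smoothly, and so does the orientation.

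\smallskip
{\it Necks.} Consider stable curves with exactly two nodes, both obtained by pinching arcs of $S$, and both lying on a sphere whose only marked point is $p_i$. Require that $\phi$ have residues $-l'u_i$ and $-l''u_i$, with $l',l''>0$, on the two branches attached to this sphere. If the sphere separates the curve, require that the residues on each side span $\R^2$.

A nearby curve contains an annulus $t't''=s's''>0$, in which $p_i=(s',s'')$ and $S=\{\Ima t'\ge0\}$. On this annulus, up to a term that extends continuously to the nodal curve,
$$\gamma=-u_i\log\left|\frac{(t'-s')^{l'+l''}}{(t')^{l''}}\right|
=-u_i\left(\varrho+\log\left|\frac{(t''-s'')^{l'+l''}}{(t'')^{l'}}\right|\right),$$
where $\varrho=l'\log|s'|-l''\log|s''|$. Use $(\varrho,s')$ as coordinates in place of $(s',s'')$, and add the hypersurface $s'=0$. Crossing it moves $p_i$ to the other side of the annulus. The two sides lie in quadrants whose classes differ by $l'u_i$, so both positions are allowed.

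The formula shows that $F$ extends continuously. The orientation of $\cM$ is given by $d(s's'')\wedge ds'$ on both sides. This is a negative multiple of $d\varrho\wedge ds'$, so the orientation extends too.

\smallskip
{\it Reducible curves.} Consider two surfaces $S',S''$ joined at boundary points $n',n''$, such that the vectors on each form an even degree. Add these as boundary points, with the smoothing parameter as the inward coordinate. The phase has no pole at the node, so $F$ extends continuously.

\smallskip
Thus $\overline\cX$ is an oriented topological manifold with boundary. By Section \ref{s-trop}, $\QI$ is locally constant on $\{\Pi=0\}$.

\begin{lemma}\label{l-proper}
Suppose that the configurations of an algebraic family of oriented curves converge to $(\mu,z)\notin\cD$. Suppose that the relations satisfied by $\mu$, including the Menelaus relation, span a space of dimension at most two. Then the family converges in $\overline\cX$.
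\end{lemma}

\begin{proof}
Every interior point lies on the image of an essential component. By Lemma \ref{l-trop}(1), that image has freedom at most $g_v+(E_v-1)_+$. As the configuration is not dependent, Lemma \ref{l-trop}(2) rules out escaping components. It follows that the genera of the images sum to $g$. Hence $G$ is a tree, the other components are rational, and each interior point lies on exactly one image.

Each essential component gives a Menelaus relation. A radial component with $k$ legs gives $k-1$ relations of the form $w_i=w_j$. These relations are independent: $G$ is a tree in which each essential vertex is adjacent to at least two radial components, so one can remove the essential vertices one at a time, starting from an extremal one. Hence there are at most two relations.

If there is one essential component, the limit is a smooth curve or a collision.

Suppose that there are two. Then each radial component has one leg. There is no non-essential vertex at the origin, since by stability it would place an interior point on both images. So the two components are joined at a node in the torus, or through a sphere carrying one $p_i$. The nodes are real, since conjugation fixes all legs of the tree. If the slopes at each essential vertex span $\R^2$, the limit is a reducible curve or a neck.

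Otherwise, one of the components covers an orbit of a one-parameter subgroup, and so it is rational. It has only two branches at infinity, since two branches in the same direction would give a third relation. The limit is then a collision of two vectors of opposite directions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-sym}(1)]
Join two generic configurations of a chamber by a generic semialgebraic path in this chamber. It crosses the hyperplanes given by relations transversally and at their generic points. Let $Z\subset\overline\cX$ be the set of solutions over the path with $\QI=\kappa$.

A non-separating neck would make the configuration dependent. The other degenerate solutions lie over the crossing points. There are finitely many of them, since each of their components satisfies generic constraints of its own. By Lemma \ref{l-proper} and the curve selection lemma, $Z$ is compact.

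By Lemma \ref{l-jac}, the coefficients of $q^\kappa$ at the two ends of the path are local degrees of $F$, up to a common sign. They differ by the intersection number of the path with $F(\partial\overline\cX)$, computed near $Z$.

Group the boundary points of $Z$ according to the two oriented curves $\xi',\xi''$ and the ovals $O'\ni n'$ and $O''\ni n''$. Let $\cX',\cX''$ be the spaces containing $\xi',\xi''$. Locally, $\partial\overline\cX$ is given by the equation $\gamma(n')=\gamma(n'')$ in $\cX'\times\cX''\times O'\times O''$. Its orientation differs from the product orientation by a sign that does not depend on $n',n''$, because the orientation of $\cM$ extends over collisions of marked points.

On the boundary, $F$ factors through $\cX'\times\cX''$. By Lemma \ref{l-jac} it maps this product locally diffeomorphically onto a hyperplane. So the group contributes plus or minus the intersection number of the images of $O'$ and $O''$. These are loops in a closed quadrant with no common point on its boundary. Their intersection number is zero.
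\end{proof}

\subsection{Walls in the space of constraints}\label{s-walls}

Let $g\ge1$, and fix $\kappa$ and a generic $\mu$. Repeat the construction of $\overline\cX$ without the points $o_j$. Let $\Sigma$ be the set of points with $\Pi=0$, moments $\mu$ and $\QI=\kappa$. Its only degenerate points are non-separating necks. It is a semialgebraic set, since its points are real stable maps with a chosen half.

The number of equations is $g$ less than the dimension of the ambient oriented manifold. By Poincar\'e duality, they define a Borel--Moore class of dimension $g$ on $\Sigma$. Represent it by a semialgebraic cycle $\mathcal S$. By Lemma \ref{l-jac}, near an immersed curve $\mathcal S$ is just the oriented manifold $\Sigma$.

Write $O_j(\xi)$ for the locally finite cycle $\gamma(O_j)\subset\R^2$. It depends continuously on $\xi\in\Sigma$. Up to a fixed sign, the coefficient of $q^\kappa$ in $\fR_g(\mu,z)$ is the multiplicity at $z$ of the chain
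$$\bigcup_{\xi\in\mathcal S}O_1(\xi)\times\dots\times O_g(\xi)\ \subset\ (\R^2)^g.$$
Compactify $\mathcal S$ so that the equation of the curve extends to the compactification, and triangulate. Since $\mathcal S$ is a cycle, the boundary of this chain is an integer combination of chains
\begin{equation}\label{e-wall}
\bigcup_{\xi\in\tau}O_1(\xi)\times\dots\times O_g(\xi).
\end{equation}
Here $\tau$ is an open $(g-1)$-dimensional face, lying outside $\Sigma$, of a simplex of $\mathcal S$, and the $O_j(\xi)$ are the limit cycles.

If the limit curves for $\xi\in\tau$ form a family of dimension less than $g-1$, then (\ref{e-wall}) vanishes for dimension reasons. We discard such faces. After subdividing, the degeneration has constant topological type along each remaining face.

\begin{lemma}\label{l-wall}
On each remaining face, either the tropical limit has an escaping component, or the limit curve is irreducible, passes through all the $w_i$, and one oval shrinks to a point of $\Tor(P)$. In both cases, some non-trivial integer combination $O^*(\xi)$ of $O_1(\xi),\dots,O_g(\xi)$ bounds a chain supported in the amoeba of the limit curve.
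\end{lemma}

\begin{proof}
Suppose that there is no escaping component. By Lemma \ref{l-dep}, the genera of the essential components sum to at least $g-1$. As $\mu$ is generic, each radial component has one leg, and each essential vertex is adjacent to all $m$ radial components. Two essential vertices would give $b_1(G)\ge m-1\ge2$, which is too much. So there is one essential component $C_v$. Its genus is $g-1$, because otherwise the limit would be smooth and would lie in $\Sigma$.

A nearby curve $\widehat C$ then consists of a part close to $C_v$, some discs, and one more piece $U$. This piece is an annulus or a torus with one hole, and its image shrinks to a point of $\Tor(P)$. Now $C_v$ has at most $g$ ovals, while $\widehat C$ has $g+1$. Hence either an oval lies inside $U$, or $U$ is an annulus crossed by arcs of two different ovals. In the latter case the point belongs to two closed quadrants, so it lies on the toric boundary. The limit is then a neck and lies in $\Sigma$, a contradiction. This proves the first claim.

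Take two points $z,z'$ outside the amoeba of the limit curve. For a nearby curve, $\arg\frac{\gamma-z}{\gamma-z'}$ is a continuous map $\widehat C\to S^1$. Its degree on $O_j$ is, up to a fixed sign, the intersection number of $\gamma(O_j)$ with the segment $[z,z']$. It suffices to find a combination of $O_1,\dots,O_g$ on which this degree vanishes for all such $z,z'$.

The degree vanishes on a shrinking oval. If that oval is $O_j$ with $j\ge1$, take $O^*=O_j$. If it is $O_0$, take $O^*=O_1+\dots+O_g$, which is homologous to $-O_0$.

If there is an escaping component, the flow is a non-zero conjugation-invariant rational cycle on $G$, supported in the escaping components. Lift it to the corresponding part of $\widehat C$ and add its conjugate. We get a non-zero invariant class in $H_1(\widehat C;\Q)$. The degree vanishes on it, since $\gamma$ tends to infinity there. The invariant classes of a curve with $g+1$ ovals are spanned by $O_1,\dots,O_g$, so a multiple of this class serves as $O^*$.
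\end{proof}

\subsection{Wall-crossing}

\begin{lemma}\label{l-prob}
Let $z,z'\in(\R^2)^g$ be independent random points, each uniformly distributed in a product of squares of side $\rho$. Then $\fS_g(\mu,z)\ne\fS_g(\mu,z')$ with probability at most $C\rho^{-2}$, where $C$ does not depend on the squares.
\end{lemma}

\begin{proof}
We can fix $\kappa$ and change one point at a time. By symmetry, it suffices to replace $z_g$ by $z_g'$. Join these two points by the logarithmic image $\lambda$ of a straight segment.

Interchanging two factors of $(\R^2)^g$ preserves the orientation, while interchanging two one-dimensional chains reverses it. So the change of the count is a combination of the intersection numbers of $\{z_1\}\times\dots\times\{z_{g-1}\}\times\lambda$ with the chains
$$\bigcup_{\xi\in\tau}\ \sum_\pi\sign(\pi)\,O_{\pi(1)}(\xi)\times\dots\times O_{\pi(g)}(\xi).$$
This expression is multilinear and alternating in the $O_j$. Replacing a suitable $O_j$ by $O^*$ multiplies it by a non-zero integer. It therefore suffices to treat a chain $\bigcup_\xi Z_1(\xi)\times\dots\times Z_g(\xi)$ in which $Z_k=O^*$ for some $k$.

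Let $k=g$. The conditions $z_j\in Z_j(\xi)$, $j<g$, select finitely many $\xi$. Each contributes a multiple of $O^*(\xi)\cdot\lambda$. By Lemma \ref{l-wall}, this vanishes unless $z_g$ or $z'_g$ lies in the amoeba of $\xi$.

Let $k<g$. The conditions on the factors other than $Z_k$ select finitely many arcs in $\tau$. An arc contributes a multiple of the change, along the arc, of the multiplicity at $z_k$ of the chain bounded by $O^*(\xi)$. This multiplicity is zero near an end of the arc, unless $z_k$ lies in the amoeba of the limit curve at that end.

In both cases, the contribution vanishes unless one of the random points falls into a union of amoebas determined by the other points. The number of these amoebas is uniformly bounded, because the construction is semialgebraic in all the points. Each amoeba has area at most $\pi^2\cA(\Delta)$ \cite{PR}. The estimate follows.
\end{proof}

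\begin{proof}[Proof of Theorem \ref{t-sym}(2)]
Fix an irrational $\Theta$ and a compact convex set $K$. The configurations with $(\mu,z-R\Theta)\in K$ for some $R\ge R_0$ form a connected set. For large $R_0$ it lies in one chamber, by Lemma \ref{l-dep}. The same holds for each permutation of $\Theta$. By part (1), $\fS_g$ is constant on the generic points of this set. As $K$ is arbitrary, the constant depends only on $\Theta$.

Apply Lemma \ref{l-prob}, with $\rho^2>C$, to squares centered at $R\Theta$ and at $R\Theta'$. It shows that the constant does not depend on $\Theta$, which proves (a). Applying the lemma to arbitrary squares and to squares centered at $R\Theta$ proves (b).
\end{proof}

\section{Genus one: proof of Theorems \ref{t-crit} and \ref{t-formula}}\label{s-ell}

Let $g=1$ and let $\mu$ be generic. We now take the union of the cycles $\mathcal S$ over all $\kappa$. This cycle is one-dimensional, and its faces $\tau$ are its ends. Along an arc of $\mathcal S$, the signed number of curves through $z$ is the change of the winding number $\ind(O_1,z)$. Hence $\fR_1(\mu,z)$ is a sum, over the ends, of integer multiples of $q^{\QI}\lim\ind(O_1,z)$.

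An end where $O_1$ shrinks contributes zero. The oval $O_0$ cannot shrink if two vectors are not shared, since it then passes through two distinct points $w_i$. By Lemma \ref{l-wall}, it remains to study the ends with an escaping component.

\subsection{Escaping cycles}

At such an end, the flow is non-zero on the unique cycle of $G$. Conjugation preserves the flow and fixes the legs, so it acts trivially on $G$. The edges of the cycle thus correspond to pinched arcs from $O_0$ to $O_1$. Orient the cycle along $O_0$, and call the end {\it positive} if the flow on it is positive. Passing to the other half exchanges positive and negative ends.

A {\it decoration} of a necklace assigns to each block a sign $\varsigma_I$, which may be $-1$ only if $I$ is shared. It also assigns to each block with $|I|>1$ an oriented rational curve $\eta_I$ of degree $\Delta_I$ with moments $\mu_i$, $i\in I$.

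\begin{lemma}\label{l-ends}
Positive ends are in bijection with decorated necklaces. The points of a block lie on $O_0$ if $\varsigma_I=1$, and on $O_1$ if $\varsigma_I=-1$.
\end{lemma}

\begin{proof}
Take a positive end, and ignore the subdivision of $G$. An edge outside the cycle cuts off a proper subset $I$ of the legs. It has slope $a_I$ and zero flow. By the Menelaus relations of the components beyond it, its node has moment $\mu_I\ne0$. Hence $a_I\ne0$.

Suppose that all slopes at a vertex outside the cycle are parallel. Then two disjoint sets $I,I'$ give a relation between $\mu_I$ and $\mu_{I'}$. The cycle has at least three vertices, so $I\cup I'$ is a proper subset, and this contradicts the genericity of $\mu$. So each vertex outside the cycle has non-parallel slopes and lies at the origin. No two such vertices are adjacent. After rescaling we obtain a decorated necklace.

To see that each decorated necklace comes from exactly one end, write
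$$S=\{0\le\Ima\zeta\le\pi\}/L\Z,\qquad O_0=\{\Ima\zeta=0\}.$$
The function $r(\zeta)=\log|2\sinh(\zeta/2)|-\frac12|\Rea\zeta|$ decays exponentially in $|\Rea\zeta|$. Every oriented curve is given by
\begin{equation}\label{e-annulus}
\gamma(\zeta)=T(\Rea\zeta)-\sum a_i\,r(\zeta-\zeta_i),
\end{equation}
where the sum is over all lifts $\zeta_i$ of the $p_i$ to the strip. Here $T$ is an $L$-periodic piecewise linear path whose slopes are congruent to $\epsilon$ and jump by $-a_i$ at $\Rea\zeta_i$. Indeed, the right-hand side is harmonic, has the required singularities and zero normal derivative, and has flux $\pi T'$. Conversely, any such path with an allowed choice of sides gives a curve.

Fix a decorated necklace. Order the blocks at each vertex by the numbers $\mu_I/d_I$, which are distinct. On the edges of $T$ between consecutive blocks, consider the constants $\omega(T,T')$. Let one of them be $M$, and let $y_I$ be their jump at the block $I$, so that $\sum y_I=0$. For a block with $|I|>1$ at the vertex $V=\lambda_Ia_I$, where $\lambda_I<0$, write
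$$\zeta_i=\zeta_I+e^{\lambda_IM}t_i,\qquad i\in I,$$
with real $t_i$, one of which is zero. Since $d_I\ne0$, the edges before and after a block are not parallel. So $(M,y,t)$ are coordinates on the space of paths.

Let $M\to\infty$. Near a block at $V$, the path $T$ equals $MV$ plus a convergent term. Blocks at different vertices move apart linearly in $M$. Other blocks at $V$ contribute to (\ref{e-annulus}) vectors that are parallel to $V$ in the limit. Hence the moment of a singleton tends to $y_I$. For $|I|>1$,
$$\gamma(\zeta_I+e^{\lambda_IM}t)\ \longrightarrow\ x_I(y)-\sum_{i\in I}a_i\log|t-t_i|,\qquad\omega(a_I,x_I(y))=y_I .$$
All errors are exponentially small, together with their derivatives.

The limit equations thus say that $y_I=\mu_I$, and that these rational curves have moments $\mu_i$. Rescaling the $t_i$ translates such a curve along $a_I$. So the solutions correspond to the choices of the curves $\eta_I$, and they are non-degenerate by Lemma \ref{l-jac}. By the implicit function theorem, each continues to exactly one curve for every large $M$.

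Conversely, take any end with the given limit. Summing the moments over a block in (\ref{e-annulus}) gives $y_I\to\mu_I$. The limit positions of the blocks at a vertex are then $\mu_I/(2d_I)$, up to a common shift, so their order is the one chosen. The convergence of $\gamma$ on the components at the origin forces the $t_i$ to converge. So the end is the one just constructed.
\end{proof}

\subsection{Contribution of an end}

On the component over a vertex of the necklace, with incoming slope $e$, we have
$$\phi=\Bigl(e-\sum_Ia_I\frac{t}{t-t_I}\Bigr)\frac{dt}t,\qquad\sign t_I=\varsigma_I,\qquad S=\{\Ima t\ge0\}.$$
The quantum index of such a disc is the signed area of the polygon formed by its vectors in their boundary order \cite{Mi}. It equals $\sum\varsigma_Id_I$.

All the $a_I$ are parallel, so the number of zeros of $\alpha+\sqrt{-1}\,\beta$ in $S$ does not change when $e$ is multiplied by a positive number. For a large multiple there is one zero near each $t_I$, and it lies in $S$ exactly when $\varsigma_Id_I<0$. All nodes have non-zero residues, so no zero tends to a node. Hence, along the end,
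$$\sigma q^{\QI}=\prod_I[\varsigma_Id_I]\prod_{|I|>1}\sigma(\eta_I)\,q^{\QI(\eta_I)}.$$

The oval $O_1$ follows the dilated necklace backwards, with an excursion for each block with $\varsigma_I=-1$. The excursion of a singleton runs back and forth along one line. That of a larger block traces the oval of $\eta_I$. Thus
$$\lim\ind(O_1,z)=-n(\cN)+\sum_{|I|>1,\ \varsigma_I=-1}\ind(\eta_I,z).$$

The limit phase has no zeros, so Lemma \ref{l-jac} applies near the end. It shows that $\ind(O_1,z)$ is monotone along the end, in the same sense for all $z$. For distant $z$ it passes from $0$ to $-n(\cN)$, so it decreases. Therefore the end contributes $-\sigma q^{\QI}\lim\ind(O_1,z)$.

Summing over all decorated necklaces gives $B(q)$, and the negative ends give $(-1)^mB(q^{-1})$. This proves the formula of Theorem \ref{t-formula}. Without the hypothesis of that theorem, the formula holds up to additional terms. These are multiples of winding numbers of irreducible curves through all the points $w_i$.

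\subsection{Wall-crossing}

\begin{lemma}\label{l-fit}
Let $I$ be a shared set for which $\Delta_I$ is defined. Then $I$ is a block of some necklace if and only if it fits. In that case $H_I(q)+(-1)^mH_I(q^{-1})\ne0$.
\end{lemma}

\begin{proof}
Put $b=a_I$. Let $P'$ be the polygon of the sequence formed by $b$ and the $a_j$, $j\notin I$. Up to an even translation, $P+[0,\check b]=P'+P_{\Delta_I}$. Comparing support functions shows that $I$ fits if and only if
\begin{equation}\label{e-fit}
[c,c+\check b]\subset\Int P'\quad\text{for some $c$ of type $Q$}.
\end{equation}
Put $\dep(c)=\max_{P'}\langle\cdot,b\rangle-\langle c,b\rangle$.

Let $\cN$ be a necklace with the block $I$. In its tropical curve, replace this block by a single ray of slope $b$ that runs through the origin. The new curve has Newton polygon $P'$. All its ends lie on lines through the origin, so the concave function $\psi$ defining the dual subdivision can be taken to vanish on $\partial P'$. The cell dual to a point is the Minkowski sum of the polygons dual to the branches through that point.

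Let $x$ be the outermost point where the closed polygon of $\cN$ meets $\R_{>0}b$, and let $e$ be the slope of one of its edges at $x$. The cell dual to $x$ is adjacent to the side of $P'$ with outer normal $b$. On this cell, $\psi$ is a positive multiple of the depth. Its summands include the segment $[0,\check b]$ and a polygon with a side $\check e$. So the cell contains a segment $[c,c+\check b]$, with $c$ of type $Q$ and $\dep(c)=|\omega(b,e)|>0$. As $\psi>0$ on this segment, it lies in $\Int P'$. Thus (\ref{e-fit}) holds.

Let $\delta$ be the least depth of a point $c$ satisfying (\ref{e-fit}), and put
$$A(\cN)=\sum_J|d_J|+\sum_{J\ne I,\ |J|>1}\cA(\Delta_J).$$
This is the total area of the polygons dual to the vertices of the parameterized curve. The area of a Minkowski sum is at least the sum of the areas. The summand $[0,\check b]$ adds at least $|\omega(b,e)|$ at $x$. It also adds a positive amount at the origin if there is a block $J\ne I$ with $|J|>1$. Hence
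\begin{equation}\label{e-area}
A(\cN)\le\operatorname{Area}(P')-\delta,
\end{equation}
and equality forces all blocks $J\ne I$ to be singletons.

Conversely, assume (\ref{e-fit}), and take $c$ of depth $\delta$. Consider the corner locus of
$$\max\bigl(\max\nolimits_{p\in P'}\langle p,x\rangle,\ 1+\langle c,x\rangle,\ 1+\langle c+\check b,x\rangle\bigr).$$
It consists of a closed polygon around the origin, the normal rays of $P'$ outside it, and a chord on the line $\R b$. Merge the chord with an end $b$ into one ray. This gives a necklace with the block $I$ that attains equality in (\ref{e-area}). Its other blocks are singletons with $d_J>0$.

Finally, expand $H_I$ as a sum over necklaces and decorations. Since $d_I<0$ and $|\QI(\eta_J)|\le\cA(\Delta_J)$, the exponent of a term lies in the interval $(-A(\cN),A(\cN)]$. Put $A=\operatorname{Area}(P')-\delta$. In a term with exponent $A$, all blocks $J\ne I$ are singletons and all $\varsigma_Jd_J$ are positive. So its coefficient is $+1$. The necklace just constructed gives such a term, and no term has exponent $-A$. Hence the coefficient of $q^A$ in $H_I(q)+(-1)^mH_I(q^{-1})$ is positive.
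\end{proof}

\begin{proof}[Proof of Theorem \ref{t-crit}]
(2) Suppose that a shared set $I$ fits. The polygon $P_{\Delta_I}$ has a vertex off the side with outer normal $-a_I$. Two non-parallel vectors $\check a_i,\check a_j$, with $i,j\in I$, meet at this vertex and span a triangle inside $P_{\Delta_I}$. So the pair $\{i,j\}$ fits, contrary to the hypothesis. By Lemma \ref{l-fit}, no shared set with $|I|>1$ is a block. Hence $B=H$, which does not depend on the configuration. This also completes the proof of Theorem \ref{t-formula}.

(1) Let the shared pair $I=\{i,j\}$ fit. Then $m\ge4$. There is exactly one rational curve of degree $\Delta_I$ with the given moments. Let $\eta$ be its half of quantum index $a=\cA(\Delta_I)$. Then $\iota_I(z)=(q^a+q^{-a})\ind(\eta,z)$.

As $\mu$ is generic, this curve passes through no $w_k$ with $k\notin I$. So it differs from all other curves whose winding numbers enter the count, including those in the additional terms. When $z$ crosses its oval at a generic point, $\fR_1$ changes by
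$$\pm(q^a+q^{-a})\bigl(H_I(q)+(-1)^mH_I(q^{-1})\bigr).$$
This is non-zero by Lemma \ref{l-fit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Every degree has at least two vectors that are not parallel to a given line. So if the shared sides are parallel, Theorem \ref{t-crit}(2) applies. Suppose that two shared sides have non-parallel primitive normals $u,u'$. Take a degree with a large polygon that contains the vectors $2u$ and $2u'$. This pair fits, and Theorem \ref{t-crit}(1) applies.

The normals of a smooth toric del Pezzo surface lie, in a suitable basis, among $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. Two of these that are congruent modulo $2$ are parallel.
\end{proof}

\section{Curves of maximal quantum index: proof of Theorem \ref{t-plane}}\label{s-plane}

We use the following facts on simple Harnack curves, with isolated real nodes allowed.
\begin{itemize}
\item[(H1)] A curve has quantum index $\pm\cA(\Delta)$ if and only if it is a Harnack curve \cite[Section 3]{Mi}, \cite{MR}.
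\item[(H2)] One oval of a Harnack curve carries all its boundary points; in our case it lies in $\overline Q_0$. The other ovals bound the holes of the amoeba. On a hole, the gradient of the convex Ronkin function is an interior lattice point $c$, called the {\it order} of the hole. The oval lies in $Q_j$ exactly when $c$ is of type $Q_j$. The Monge--Amp\`ere measure of the Ronkin function is $\pi^{-2}$ times the Lebesgue measure on the amoeba. See \cite{Mi0,MR}.
\item[(H3)] The areas of the holes map the set of plane Harnack curves with given boundary points diffeomorphically onto $\R_{\ge0}^{\cI(\Delta)}$. The genus is the number of non-zero coordinates \cite[Theorem 6]{KO}.
\end{itemize}
On the half with $\QI=\cA(\Delta)=2d^2$, the map $\gamma$ is an orientation-preserving embedding, and so $\sigma=1$. Thus the coefficient of $q^{2d^2}$ is simply the number of Harnack curves through the configuration. By (H1) and (H2), it would be the same if we did not require an oval in $Q_0$.

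\subsection{Genus two}

Fix interior points $c_1,c_2$ of types $Q_1,Q_2$. By (H3), the Harnack curves whose only holes $U_1,U_2$ have these orders are parameterized by the areas $A_1,A_2>0$. We make two observations about this family.

First, the normal velocity in a non-zero tangent direction is a non-zero real holomorphic differential. Its period over $O_j$ is $\pm\dot A_j$. It has two zeros, and an even number of them on each oval. So if it vanishes somewhere on one of $O_1,O_2$, it vanishes nowhere on the other.

Second, let $A_1+A_2\to\infty$. The boundary coefficients of the equation are fixed and the others are unbounded. So a subsequence of the normalized equations converges to a polynomial $f$ supported in $\Int P$. A point outside the amoeba of $f$ lies outside the nearby amoebas, with the same order. Hence this order is $c_1$ or $c_2$. Each vertex of the Newton polygon of $f$ is an order, and distinct components of the complement of an amoeba have distinct orders \cite{FPT}. So there are two possibilities:
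\begin{itemize}
\item $f$ is a monomial, and one of the holes exhausts the plane;
\item the amoeba of $f$ is a single line orthogonal to $c_1-c_2$, and the two holes exhaust its two sides.
\end{itemize}

Fix $A_2$. Then the velocity vanishes somewhere on $O_2$, so $U_1$ grows strictly with $A_1$. It starts at a node and, by the second observation, exhausts the plane. Hence, for generic $z_1$ and each $A_2$, there is exactly one $A_1$ with $z_1\in\partial U_1$, and it depends smoothly on $A_2$.

Along this one-parameter family the velocity vanishes at a point of $O_1$. So $U_2$ grows strictly with $A_2$, starting from a set of area zero. As $A_2\to\infty$, the point $z_1$ stays in the amoeba, so the second possibility occurs and the line passes through $z_1$. The union of the holes $U_2$ is therefore the half-plane $\langle c_1-c_2,z_1-z\rangle>0$. A generic point $z_2$ lies on the boundary of exactly one of these holes if it belongs to this half-plane, and on none otherwise. This proves the formula.

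The points of the two types are $c_1=(2i,2j-1)$ and $c_2=(2i'-1,2j')$. Each of $(i,j)$ and $(i',j')$ ranges over the $\binom d2$ pairs of positive integers with sum at most $d$. Exchanging $z_1$ and $z_2$ replaces the set of counted pairs by its complement. This gives the value $\binom d2^2$ for $\fS_2$.

For $\theta=(1,-1)$ we have
$$\langle c_1-c_2,\theta\rangle=2\bigl((i-j)-(i'-j')+1\bigr),$$
which is positive for more than half of the pairs. So the coefficient is greater than $\frac12\binom d2^2$ when $z_1-z_2$ is close to $\theta$. It is less than $\frac12\binom d2^2$ when $z_1-z_2$ is close to $-\theta$. \qed

\subsection{Genus three}

By (H3), there is a Harnack curve with the given boundary points and exactly three holes, of types $Q_1,Q_2,Q_3$. Choose a point on each of the three ovals. By Lemma \ref{l-jac}, all nearby configurations lie on Harnack curves too. So both coefficients are positive on an open set.

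Suppose that such curves pass through triples $z_1,z_2,z_3$ of arbitrarily small diameter. Translate the amoebas so that the triples tend to the origin. The Ronkin functions have gradients in $P$. So, after subtracting constants and passing to a subsequence, they converge locally uniformly to a convex function, and the orders $c_1,c_2,c_3$ are constant. By (H2) and the weak continuity of the Monge--Amp\`ere operator, the measure of the limit has no atoms.

On the other hand, $c_1,c_2,c_3$ are subgradients of the limit at the origin. They are not collinear, because a line meets at most two classes of $\Z^2$ modulo $2$. So the measure has an atom at the origin. This contradiction completes the proof. \qed

\end{document}
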